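\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp convexity of the $p$-Bergman kernels on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weighted $p$-Bergman kernel is log-convex for all convex
domains and convex weights if and only if $0<p\le2$. In this range we obtain
the optimal power concavity and characterize strict convexity, which answers a
question of Xiong. For $p=2$ we determine the null space of the real Hessian at
every point. We also show that the exponent $\frac1{2n}$ in Xiong's concavity
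theorem cannot be improved for convex images of the ball.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\C^n$ is a convex domain and $\varphi:\Omega\to\R$ is
a convex function. For $p>0$, the weighted $p$-Bergman kernel (cf. \cite{CZ}) is
\[
K_p(z)=K_{p,\Omega,\varphi}(z):=\sup\Big\{|f(z)|^p:\ f\in\mathcal O(\Omega),\
\int_\Omega|f|^pe^{-\varphi}\le1\Big\}.
\]
Thus $K_2$ is the usual weighted Bergman kernel on the diagonal. We regard the
constant $-\infty$ as convex, but not as strictly convex.

Xiong \cite{X} proved that $\log K_2$ is convex, and that $K_2^{-1/(2n)}$ is
concave when $\varphi=0$ (see also \cite[\S3.5]{Ch}). His proof rests on
Berndtsson's subharmonicity theorem \cite{Be}. For unweighted planar domains
these facts go back to Minda--Wright \cite{MW} and Caffarelli--Friedman
\cite{CF}. We shall find exactly for which $p$ Xiong's theorem is true, and when
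the convexity is strict.

\begin{theorem}\label{th:convex}
Let $0<p\le2$. Then:
\begin{itemize}
\item[(1)] $\log K_p$ is convex. In particular, either $K_p\equiv0$ or $K_p>0$
on $\Omega$.
\item[(2)] If $q\ge0$ is a real quadratic form and $\varphi-q$ is convex, then
$\log K_p-q$ is convex.
\item[(3)] If $e^{-\varphi}=\rho^m$, where $m\ge0$ and $\rho>0$ is concave, and
if $K_p\not\equiv0$, then $K_p^{-1/(2n+m)}$ is concave.
\end{itemize}
\end{theorem}

Parts (2) and (3) are analogues of results of Brascamp--Lieb \cite{BL} for
marginals. The proof combines the translation and scaling arguments of \cite{X}
with the optimal $L^p$ extension theorem. That extension theorem is known to
break down for $p>2$ (cf. \cite[Appendix 3]{Fo}), but this says nothing about
the much more rigid class of convex domains and weights. Indeed,
$K_{p,\Omega,0}$ is independent of $p$ when $n=1$, by the Riemann mapping
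theorem. Nevertheless, the threshold is exactly $p=2$.

\begin{theorem}\label{th:counter}
Let $p>2$. If $j$ is a sufficiently large integer and
\[
\Omega=\{z\in\C:|\re z|<3\pi/2\},\qquad
\varphi(z)=\Big(\frac{pj}2+2\Big)\log\cosh(\im z),
\]
then $K_p(0)>K_p(\pi)=K_p(-\pi)$. Moreover, there is a bounded convex domain, of
dimension depending on $p$, whose unweighted $p$-Bergman kernel has a non-convex
sublevel set.
\end{theorem}

In \cite{X}, $\log K_2$ is shown to be strictly convex if $\Omega$ is bounded,
or if $\varphi=0$ and $\Omega$ contains no real line. It is asked there what the
condition should be for a general weight. We answer this in the whole range of
Theorem \ref{th:convex}.

\begin{theorem}\label{th:strict}
Let $0<p\le2$. Then $\log K_p$ is strictly convex if and only if $\Omega$
contains no real line on which $\varphi$ is affine.
\end{theorem}

A strictly convex real-analytic function may still have a degenerate Hessian at
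some points. This never happens for $\log K_2$. Let $L$ be the real subspace of
those $v\in\C^n$ such that $\Omega+\R v=\Omega$ and, for some $c\in\R$,
\[
\varphi(z+tv)=\varphi(z)+ct,\qquad z\in\Omega,\ t\in\R.
\]
The condition in Theorem \ref{th:strict} says that $L=\{0\}$ (see Lemma
\ref{lm:L}).

\begin{theorem}\label{th:Hessian}
Suppose that $K_2\not\equiv0$. Let $z_0\in\Omega$ and $v\in\C^n\setminus\{0\}$.
\begin{itemize}
\item[(1)] The real Hessian of $\log K_2$ at $z_0$ vanishes in the direction $v$
if and only if $v\in L$.
\item[(2)] Let $e^{-\varphi}=\rho^m$ be as in Theorem \ref{th:convex}(3). The
real Hessian of $K_2^{-1/(2n+m)}$ at $z_0$ vanishes in the direction $v$ if and
only if one of the following holds:
\begin{itemize}
\item[(a)] $\Omega$ and $\rho^m$ are invariant under translation by $\R v$;
\item[(b)] $\Omega$ is a cone with vertex $o\in z_0+\R v$, $o\ne z_0$, and
$\rho^m$ is homogeneous of degree $m$ about $o$.
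\end{itemize}
\end{itemize}
\end{theorem}

In particular, $K_{2,\Omega,0}^{-1/(2n)}$ has negative definite Hessian at every
point of every bounded convex domain, with no assumption on the boundary. A
related result for the K\"ahler--Einstein potential of a smooth strictly convex
domain is due to Hu--Sheng \cite{HS}. We make no assertion about the Hessian
when $p<2$.

The next example shows that the exponent in Theorem \ref{th:convex}(3) is
optimal for all $n$, $m$ and $p$.

\begin{example}
Write $z=(z_1,z')$ and consider the circular cone
\[
\Gamma=\big\{z\in\C^n:\re z_1>\big((\im z_1)^2+|z'|^2\big)^{1/2}\big\},\qquad
\rho=\re z_1 .
\]
Testing with $e^{-z_1}$ gives $K_p>0$, and
$K_p(\lambda z)=\lambda^{-2n-m}K_p(z)$ for $\lambda>0$. Hence $K_p^{-\alpha}$ is
not concave for any $\alpha>1/(2n+m)$.

Furthermore, $z\mapsto(z_1^2,z')$ maps $\Gamma$ biholomorphically onto
$\{\re w_1>|w'|^2\}$, so $\Gamma$ is a convex biholomorphic image of the unit
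ball. Wang, Liu and Zhang asked whether $K_{2,\Omega,0}^{-1/(n+1)}$ is concave
on every such domain (see the end of \cite[\S1]{X}). The answer is negative for
$n\ge2$, and the best exponent in this class is exactly $1/(2n)$. This should be
compared with the result of Pfaltzgraff--Suffridge \cite{PS} that the Cayley
transform does not have maximal order among convex mappings of the ball.
\end{example}

\section{The $p$-Bergman kernels of a convex family}

If $\Lambda=\re\lambda$ with $\lambda$ complex affine, then multiplication by
$e^{\lambda/p}$ gives
\begin{equation}\label{eq:affine}
K_{p,\Omega,\varphi+\Lambda}=e^{\Lambda}K_{p,\Omega,\varphi}.
\end{equation}
Every real affine function is of this form. By Montel's theorem and Fatou's
lemma, if $K_p(z)>0$ then $1/K_p(z)$ is the minimum of
$\int_\Omega|f|^pe^{-\varphi}$ over holomorphic $f$ with $f(z)=1$.

We use the following theorem. For $p=2$ it is due to B\l ocki \cite{Bl} and
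Guan--Zhou \cite{GZ}. The case $p<2$ is obtained in \cite{GZ} by the iteration
of Berndtsson--P\u{a}un \cite{BP}.

\begin{theorem}\label{th:OT}
Let $0<p\le2$, let $D\subset\{|s-s_0|<r\}\times\C^n$ be a pseudoconvex domain,
and let $\Psi$ be plurisubharmonic (psh) on $D$. Let $f$ be holomorphic on
$D_0=D\cap\{s=s_0\}$ with $\int_{D_0}|f|^pe^{-\Psi}<\infty$. Then $f$ has a
holomorphic extension $F$ to $D$ with
\[
\frac1{\pi r^2}\int_D|F|^pe^{-\Psi}\le\int_{D_0}|f|^pe^{-\Psi}.
\]
\end{theorem}

By a \emph{convex family} we mean a convex domain
$\widetilde\Omega\subset\R\times\C^n$ together with a convex function
$\Phi:\widetilde\Omega\to\R$. Set
\[
\Omega_t=\{\zeta:(t,\zeta)\in\widetilde\Omega\},\qquad I=\{t:0\in\Omega_t\},
\qquad \|f\|_t^p=\int_{\Omega_t}|f|^pe^{-\Phi(t,\cdot)}.
\]
A \emph{jet functional} is a finite sum
$\xi(f)=\sum c_\alpha\partial^\alpha f(0)$. For $t\in I$, put
\[
\kappa(t,\xi)=\sup\{|\xi(f)|^p:f\in\mathcal O(\Omega_t),\ \|f\|_t\le1\},
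\]
and write $\kappa(t)$ when $\xi(f)=f(0)$. The next proposition is a form of
Berndtsson's theorem. It is proved by the method of Guan--Zhou \cite{GZ}, which
was applied to jet functionals and $p\le2$ by Bao--Guan--Sun \cite{BGS}.

\begin{proposition}\label{pr:var}
Let $0<p\le2$ and let $\xi,\eta$ be jet functionals. Then
$s\mapsto\log\kappa(\re s,\xi+s\eta)$ is subharmonic or identically $-\infty$ on
$I+i\R$. In particular, $\log\kappa(t)$ is convex on $I$.
\end{proposition}

\begin{proof}
The function is finite or $-\infty$ by Cauchy's estimates. It is upper
semicontinuous by Montel's theorem and Fatou's lemma, since a compact subset of
$\Omega_t$ lies in all nearby slices and $\Phi$ is continuous.

Take a disc $\Delta=\{|s-s_0|<r\}\Subset I+i\R$. The domain
$D=\{(s,\zeta):s\in\Delta,\ \zeta\in\Omega_{\re s}\}$ and the function
$\Phi(\re s,\zeta)$ are convex. Given $f$ with $\|f\|_{\re s_0}\le1$, let $F$ be
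the extension from Theorem \ref{th:OT}. The function
$h(s)=(\xi+s\eta)(F(s,\cdot))$ is holomorphic on $\Delta$, and
\[
|h(s)|^p\le\kappa(\re s,\xi+s\eta)\,\|F(s,\cdot)\|_{\re s}^p
\]
almost everywhere. By Jensen's inequality, the mean of
$\log\|F(s,\cdot)\|^p_{\re s}$ over $\Delta$ is at most $0$. Hence
\[
\log|h(s_0)|^p\le\frac1{\pi r^2}\int_\Delta\log\kappa(\re s,\xi+s\eta).
\]
Taking the supremum over $f$ gives the sub-mean value inequality. Finally, a
subharmonic function that depends only on $\re s$ is convex.
\end{proof}

\section{Proof of Theorem \ref{th:convex}}

\begin{proof}[Proof of (1) and (2)]
Part (1) is the case $q=0$ of (2). Fix a real line $z_t=z_0+tv$ meeting
$\Omega$, and consider the convex family
\[
\Omega_t=\Omega-z_t,\qquad\Phi(t,\zeta)=(\varphi-q)(z_t+\zeta)+q(\zeta).
\]
For fixed $t$, the difference $\Phi(t,\zeta)-\varphi(z_t+\zeta)$ is affine in
$\zeta$ and equals $-q(z_t)$ at $\zeta=0$. By \eqref{eq:affine},
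$\kappa(t)=e^{-q(z_t)}K_p(z_t)$. Now apply Proposition \ref{pr:var}.
\end{proof}

\begin{proof}[Proof of (3)]
Put $N=2n+m$ and $R=K_p^{-1/N}$. The function
$\rho_\lambda(w):=\lambda\rho(w/\lambda)$ is concave in $(\lambda,w)$ on the
convex cone $\mathcal C=\{(\lambda,w):\lambda>0,\ w\in\lambda\Omega\}$. By a
change of variables, the $p$-Bergman kernel of $\lambda\Omega$ with respect to
the density $\rho_\lambda^m$ is $\lambda^{-N}K_p(w/\lambda)$.

For each real line $t\mapsto(\lambda_t,w_t)$ meeting $\mathcal C$, we have the
convex family
\begin{equation}\label{eq:cone}
\widetilde\Omega=\{(t,\zeta):(\lambda_t,w_t+\zeta)\in\mathcal C\},\qquad
\Phi(t,\zeta)=-m\log\rho_{\lambda_t}(w_t+\zeta).
\end{equation}
By Proposition \ref{pr:var}, $\widetilde R(\lambda,w):=\lambda R(w/\lambda)$ is
log-concave on $\mathcal C$. It is also homogeneous of degree one. Given
$z_0,z_1\in\Omega$, it equals $1$ at the points $P_i=(1,z_i)/R(z_i)$, so it is
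at least $1$ on the segment joining them. Therefore, for $0\le\theta\le1$,
\begin{align*}
R((1-\theta)z_0+\theta z_1)
&=\widetilde R\big((1-\theta)R(z_0)P_0+\theta R(z_1)P_1\big)\\
&\ge(1-\theta)R(z_0)+\theta R(z_1).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{th:counter}}

Write $z=x+iy$ and set
\[
k=\frac{pj}2,\qquad \tau=1+\frac{\cos x}{\cosh y},\qquad
d\nu=\frac{dx\,dy}{\cosh^2y},\qquad S_l=\{|x-l\pi|<\pi/2\}.
\]
Each strip $S_l$ has $\nu$-measure $2\pi$. We have $\tau>1$ on $S_0\cup S_2$ and
$\tau<1$ on $S_{-1}\cup S_1$. Since $2|\cos(z/2)|^2=\cosh y+\cos x$, the entire
function $h(z)=\cos^j(z/2)$ satisfies
\[
|h|^pe^{-\varphi}\,dx\,dy=2^{-k}\tau^k\,d\nu .
\]
Up to two lines, $\Omega=S_{-1}\cup S_0\cup S_1$. Testing with $h$ gives
\begin{equation}\label{eq:center}
\frac1{K_p(0)}\le2^{-k}\Big(\int_{S_0}\tau^kd\nu+4\pi\Big).
\end{equation}

We shall show that, seen from the point $-\pi$, an equally good competitor would
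have to be close to $h$ on $S_0$ and much smaller than $h$ on $S_2$. The
following lemma rules this out. It is the only place where the strict
inequality $p>2$ is needed.

\begin{lemma}\label{lm:gluing}
Let $p>2$ and $T=\{-\pi/2<x<5\pi/2,\ y>0\}$. There is no sequence of holomorphic
functions $g_k$ on $T$, with $k\to\infty$, such that
\begin{equation}\label{eq:gluing}
\int_{T\cap S_0}|g_k-1|^2\tau^kd\nu+\int_{T\setminus S_0}|g_k|^p\tau^kd\nu
\le4\pi .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such a sequence exists. By \eqref{eq:gluing} and the sub-mean value
inequality, $k^{-1}\log|g_k|$ and $k^{-1}\log|g_k-1|$ are locally uniformly
bounded above on $T$. Hence the upper semicontinuous regularizations
\[
u_0=\Big(\limsup_{k}\frac{\log|g_k|}k\Big)^*,\qquad
u_1=\Big(\limsup_{k}\frac{\log|g_k-1|}k\Big)^*
\]
are subharmonic or identically $-\infty$. They satisfy $u_0\le\max(u_1,0)$ and
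$u_1\le\max(u_0,0)$. Applying the sub-mean value inequality on arbitrarily small
discs, and using the continuity of $\tau$, we obtain in $T$
\begin{equation}\label{eq:obstacle}
u_1\le-\tfrac12\log\tau\ \text{ on }S_0,\qquad
u_0\le-\tfrac1p\log\tau\ \text{ on }S_1\cup S_2 .
\end{equation}
In the same way, $u_0,u_1\le0$ on the lines $x=\pi/2$ and $x=3\pi/2$, where
$\tau=1$. Since $\tau<1$ on $S_1$, we also have $u_1\le-\frac1p\log\tau$ there.

\smallskip
\emph{Step 1: $u_1<0$ for $-\pi/2<x<3\pi/2$ and large $y$.}
Choose $\gamma$ with $2/p<\gamma<1$, and consider the subharmonic function
\[
u=u_1+\gamma e^{-y}\cos x .
\]
We have $\log\tau=2e^{-y}\cos x\,(1+O(e^{-y}))$ uniformly in $x$. Use
$\gamma<1$ where $\cos x>0$, and $\gamma>2/p$ where $\cos x<0$. The bounds above
then give $\varepsilon,y_0>0$ such that
\[
u\le-\varepsilon e^{-y}|\cos x|\qquad\text{for }-\pi/2<x<3\pi/2,\ y>y_0 .
\]
By the maximum principle, $u<0$ on this whole half-strip, including the line
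$x=\pi/2$.

Let $\chi(x)=\sin(x/2+\pi/4)$. This function is positive on $(-\pi/2,3\pi/2)$
and vanishes at both ends. On this interval $|\cos x|\le2\chi$, and near its
ends $|\cos x|\ge\chi$. Fix $y_1>y_0$. As $u$ is negative and upper
semicontinuous, there is $\delta>0$ such that $u+\delta e^{-y/2}\chi\le0$ on the
segment $y=y_1$. The function $e^{-y/2}\chi(x)$ is harmonic, and it tends to $0$
at the vertical sides and at infinity. So the maximum principle extends the
inequality to $y\ge y_1$. Consequently,
\[
u_1\le\big(2e^{-y}-\delta e^{-y/2}\big)\chi(x)<0
\qquad\text{for }-\pi/2<x<3\pi/2,\ y>y_2,
\]
if $y_2$ is large enough.

\smallskip
\emph{Step 2: the contradiction.}
Let $T'=\{\pi/2<x<5\pi/2,\ y>y_2\}$. On $T'\cap S_1$ we have $u_1<0$, and hence
$u_0\le0$. On $T'\cap S_2$ we have $u_0<0$ by \eqref{eq:obstacle}, and hence
$u_1\le0$. Both functions are at most $0$ on the line between these sets. By the
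maximum principle, $u_0+u_1<0$ everywhere on $T'$. Hartogs' lemma now shows that
$g_k(g_k-1)\to0$ uniformly on compact subsets of $T'$.

Fix $y_3>y_2$. Then $g_k(\pi+iy_3)\to1$ and $g_k(2\pi+iy_3)\to0$. For large $k$,
the segment joining these two points therefore contains a point where
$|g_k|=1/2$. At that point $|g_k(g_k-1)|\ge1/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
The symmetry $z\mapsto-z$ gives $K_p(\pi)=K_p(-\pi)$. Suppose that
$K_p(-\pi)\ge K_p(0)$ for infinitely many $j$. The weight is invariant under
real translations. So, for these $j$, \eqref{eq:center} yields a holomorphic
function $f$ on $\Omega+\pi=\{-\pi/2<x<5\pi/2\}$ such that $f(0)=1$ and $g=f/h$
satisfies
\begin{equation}\label{eq:g}
\int_{\Omega+\pi}|g|^p\tau^kd\nu\le\int_{S_0}\tau^kd\nu+4\pi .
\end{equation}
The function $g$ is holomorphic except possibly at $\pi$, and $g(0)=1$.

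The map $w=\tan(z/2)$ takes $S_0$ conformally onto the unit disc and fixes $0$.
In this coordinate,
\[
\tau=\frac2{1+|w|^2},\qquad d\nu=\frac{4\,dA(w)}{(1+|w|^2)^2}.
\]
Thus $\tau^kd\nu$ is a finite radial measure, and
$\int_{S_0}(g-1)\tau^kd\nu=0$. Bernoulli's inequality gives
\[
|g|^p=\big(1+2\re(g-1)+|g-1|^2\big)^{p/2}\ge1+p\re(g-1)+|g-1|^2 .
\]
Inserting this into the part of \eqref{eq:g} over $S_0$, we see that $g$
satisfies \eqref{eq:gluing}. This contradicts Lemma \ref{lm:gluing} and proves
the first assertion.

Now fix a large $j$, and consider the bounded convex domains
\[
D_d=\{(z,w)\in\Omega\times\C^d:|w|^2+\varphi(z)/d<1\}.
\]
For $f\in\mathcal O(D_d)$, the sub-mean value inequality in $w$ gives
\[
\int_{D_d}|f|^p\ge\frac{\pi^d}{d!}\int_{\{\varphi<d\}}|f(z,0)|^p
(1-\varphi/d)^d,
\]
with equality if $f$ does not depend on $w$. Hence
$\frac{\pi^d}{d!}K_{p,D_d,0}(z,0)$ is the $p$-Bergman kernel of $\{\varphi<d\}$
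with density $(1-\varphi/d)^d$. These densities increase to $e^{-\varphi}$, so
the kernels converge to $K_p(z)$ by Montel's theorem and Fatou's lemma. For
large $d$, the value of $K_{p,D_d,0}$ at $(0,0)$ therefore exceeds its values at
$(\pm\pi,0)$.
\end{proof}

\section{Proof of Theorem \ref{th:strict}}

We first record two standard facts on convex functions.

\begin{lemma}\label{lm:L}
{\rm(1)} If $a+\R v\subset\Omega$ and $\varphi$ is affine on this line, then
$v\in L$.

{\rm(2)} If $L=\{0\}$, then $\varphi(z)\ge\Lambda(z)+\varepsilon|z|-C$ for some
real linear function $\Lambda$ and constants $\varepsilon,C>0$.
\end{lemma}

\begin{proof}
(1) After subtracting a linear function, we may assume that $\varphi$ is
constant on the line. Write $z\in\Omega$ as $(1-\theta)z'+\theta a$ with
$z'\in\Omega$ and $0<\theta<1$. Then
$z+tv=(1-\theta)z'+\theta(a+tv/\theta)\in\Omega$. The convex function
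$t\mapsto\varphi(z+tv)$ is bounded above on $\R$, hence constant.

(2) Let $\varphi^*$ be the Legendre transform of $\varphi$ on $\R^{2n}$. Then
$\Omega$ is the interior of $\{\varphi^{**}<\infty\}$, and $\varphi^{**}=\varphi$
on $\Omega$. If $\{\varphi^*<\infty\}$ were contained in a hyperplane
$\{y:y\cdot v=c\}$, we would have $\varphi^{**}(z+tv)=\varphi^{**}(z)+ct$, so
that $0\ne v\in L$. Thus $\varphi^*\le C$ on some closed ball with center $y_0$
and radius $\varepsilon$. This gives
$\varphi(z)\ge y_0\cdot z+\varepsilon|z|-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strict}]
If $0\ne v\in L$, then $K_p(z+tv)=e^{ct}K_p(z)$, so $\log K_p$ is not strictly
convex.

Conversely, let $L=\{0\}$. By Lemma \ref{lm:L}, there is a complex linear
function $\lambda$ such that $e^{\re\lambda-\varphi}$ decays exponentially.
Testing with $e^{\lambda/p}$ gives $K_p>0$. For $p=2$, strict convexity follows
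from Theorem \ref{th:Hessian}(1), which is proved in the next section
independently of the present argument.

Let $p<2$, and suppose that $\log K_p$ is not strictly convex. Then it is affine
on a segment. By \eqref{eq:affine}, we may assume that
\begin{equation}\label{eq:flat}
K_p(z_0+tv)=1,\qquad|t|\le r,
\end{equation}
where $v\ne0$ and $r>0$; we change $\lambda$ accordingly. Write $t=\re s$ and set
\[
D=\{(s,\zeta):|s|<r,\ z_0+tv+\zeta\in\Omega\},\qquad
\Phi(s,\zeta)=\varphi(z_0+tv+\zeta).
\]
Let $D_0=D\cap\{s=0\}$. Let $\mu$ be the measure with density
$(\pi r^2)^{-1}e^{-\Phi}$ on $D$, and $\mu_0$ the measure with density
$e^{-\Phi}$ on $D_0$. We claim that
\begin{equation}\label{eq:reverse}
M_0:=\int|G|^2d\mu_0\le\int|G|^2d\mu=:M
\end{equation}
for every $G\in\mathcal O(D)$ for which both sides are finite.

Choose $f\in\mathcal O(D_0)$ with $f(0)=1$ and $\int|f|^pd\mu_0=1$. Theorem
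\ref{th:OT} gives an extension $F$ with $\int|F|^pd\mu\le1$. On the other hand,
by \eqref{eq:flat} every holomorphic extension $H$ of $f$ satisfies
\begin{equation}\label{eq:lower}
\int|H|^pd\mu\ge\frac1{\pi r^2}\int_{|s|<r}|H(s,0)|^p\ge1 .
\end{equation}
For $\varepsilon>0$, put
\[
W=|F|^p+\varepsilon|G|^2,\qquad\delta=\frac{2-p}p>0 .
\]
The function $\Phi+\delta\log W$ is psh. The $L^2$ case of Theorem \ref{th:OT}
with this weight gives an extension $H$ of $f$ such that
\[
\int|H|^2W^{-\delta}d\mu
\le\int|f|^p\Big(1+\varepsilon\frac{|G|^2}{|f|^p}\Big)^{-\delta}d\mu_0
=1-\delta\varepsilon M_0+o(\varepsilon).
\]
The last equality follows from dominated convergence as $\varepsilon\to0$. By
\eqref{eq:lower} and H\"older's inequality,
\begin{align*}
1&\le\Big(\int|H|^2W^{-\delta}d\mu\Big)^{p/2}\Big(\int W\,d\mu\Big)^{1-p/2}\\
&\le1+\Big(1-\frac p2\Big)\varepsilon(M-M_0)+o(\varepsilon).
\end{align*}
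This proves \eqref{eq:reverse}.

It remains to find a function $G$ that violates \eqref{eq:reverse}. Let $\ell$
be complex linear with $\ell(v)=1$. For $c>0$, take
\[
G(s,\zeta)=\exp\Big(\frac{\lambda(z_0+\zeta)+s\re\lambda(v)}2\Big)
\big(1+cs\,\ell(\zeta)\big).
\]
In the variable $z=z_0+tv+\zeta\in\Omega$, we have
\[
|G|^2=e^{\re\lambda(z)}\big|1+cs\big(\ell(z-z_0)-t\big)\big|^2 .
\]
Thus $M_0=\int_\Omega e^{\re\lambda-\varphi}$. The means of $s$ and of $\re(st)$
over $\{|s|<r\}$ are $0$ and $r^2/4$. Since $e^{\re\lambda-\varphi}$ has finite
second moments,
\[
M=M_0\Big(1-\frac{cr^2}2\Big)+O(c^2).
\]
So $M<M_0$ for small $c$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:Hessian}}

In this section $p=2$ and $K=K_2>0$. We denote the off-diagonal kernel by
$K(z,w)$.

The first lemma passes from a degenerate Hessian at one point to degeneracy
along a segment. Its proof is an algebraic version of the classical fact that
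the eigenspaces of the real part of a hyponormal operator are reducing
(cf. \cite{Pu}).

\begin{lemma}\label{lm:propagate}
Let $\mathcal K(\sigma,\tau)=\overline{\mathcal K(\tau,\sigma)}$ be holomorphic
in $(\sigma,\bar\tau)$ near the origin of $\C^2$. For $P,Q\in\C[X]$ and small
real $u$, put
\[
\langle P,Q\rangle_u=P(\partial_\sigma)\,\overline Q(\partial_{\bar\tau})\,
\mathcal K\,\big|_{\sigma=\tau=u},
\]
where $\overline Q$ has the conjugate coefficients. Let $u(t)$ be a smooth real
function with $u(0)=0$ and $u'(0)=1$. Assume that, for all $P$ and $Q$,
\begin{equation}\label{eq:subh}
s\mapsto\langle P+sQ,P+sQ\rangle_{u(\re s)}\quad\text{is subharmonic near }0.
\end{equation}
If the first two derivatives of $u\mapsto\mathcal K(u,u)$ vanish at $0$, then
this function is constant near $0$.
\end{lemma}

\begin{proof}
The first two derivatives of $\langle\cdot,\cdot\rangle_u$ at $u=0$ are the
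Hermitian forms
\[
a(P,Q)=\langle XP,Q\rangle_0+\langle P,XQ\rangle_0,\qquad
b(P,Q)=a(XP,Q)+a(P,XQ).
\]
Let $c=b+u''(0)\,a$. Evaluating the Laplacian of \eqref{eq:subh} at $s=0$, we get
\begin{equation}\label{eq:curv}
c(P,P)+4\re a(P,Q)+4\langle Q,Q\rangle_0\ge0 .
\end{equation}
In particular, $c$ is positive semidefinite.

Suppose that $c(P,P)=0$. Replacing $Q$ by small complex multiples of $Q$ in
\eqref{eq:curv} gives $a(P,\cdot)=0$. The Cauchy--Schwarz inequality gives
$c(P,\cdot)=0$, and hence $b(P,\cdot)=0$. It follows that
\[
a(XP,Q)=b(P,Q)-a(P,XQ)=0\qquad\text{for all }Q.
\]
Therefore $c(XP,XP)=2\re a(XP,X^2P)+u''(0)\,a(XP,XP)=0$.

By hypothesis, $a(1,1)=b(1,1)=0$. By induction, $c(X^j,X^j)=0$ and
$a(X^j,\cdot)=0$ for all $j\ge0$. This says that all Taylor coefficients of
$(\partial_\sigma+\partial_{\bar\tau})\mathcal K$ at the origin vanish.
\end{proof}

As in \cite{MW,X}, real-analyticity and growth then lead from a segment to a
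whole line. The growth estimates we need are as follows.

\begin{lemma}\label{lm:growth}
{\rm(1)} For every $b\in\partial\Omega$, we have $K(z)\to\infty$ as $z\to b$.

{\rm(2)} If $K$ is constant on a segment of direction $v\ne0$, then
$\Omega+\R v=\Omega$ and $\varphi(z+tv)=\varphi(z)$ for all $z\in\Omega$,
$t\in\R$.
\end{lemma}

\begin{proof}
Let $a\in\Omega$, let $\Lambda$ be an affine support function of $\varphi$ at
$a$, and set $\psi=\varphi-\Lambda$. Then $\psi\ge0=\psi(a)$, so
$\psi(a+\theta(z-a))\le\psi(z)$ for $0<\theta\le1$. For $f\in\mathcal O(\Omega)$,
the function $f_\theta(z)=f(a+\theta(z-a))$ therefore satisfies
\begin{equation}\label{eq:dilate}
\int_\Omega|f_\theta|^2e^{-\psi}\le\theta^{-2n}\int_\Omega|f|^2e^{-\psi}.
\end{equation}

(1) Choose $f$ with $\int_\Omega|f|^2e^{-\psi}<\infty$ and $f(a)\ne0$. For small
$\theta$, the function $f_\theta$ is holomorphic and nonzero near $b$. Let
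$\lambda$ be complex affine, with $\re\lambda>0$ on $\Omega$ and $\lambda(b)=0$.
The functions $h_\varepsilon=\varepsilon/(\lambda+\varepsilon)$ are bounded by
$1$ on $\Omega$ and tend to $0$ pointwise as $\varepsilon\downarrow0$. Hence
$\int_\Omega|h_\varepsilon f_\theta|^2e^{-\psi}\to0$. For
$\varepsilon=|\lambda(z)|$ we have $|h_\varepsilon(z)|\ge1/2$. Thus
$K_{2,\Omega,\psi}(z)\to\infty$ as $z\to b$, and \eqref{eq:affine} gives the
same for $K$.

(2) Let $l$ be the line containing the segment. By real-analyticity, $K$ is
constant on $l\cap\Omega$, so $l\subset\Omega$ by (1). Suppose that $\varphi$ is
not constant on $l$. Choose $a\in l$ at which $\varphi|_l$ is not minimal. Then
$\Lambda$ is not constant on $l$, and we may assume that it increases in the
direction $v$. By \eqref{eq:dilate} with $\theta=1/t$, and by \eqref{eq:affine},
\[
K(a+tv)\ge t^{-2n}e^{\Lambda(a+tv)-\Lambda(a+v)}K(a+v),\qquad t\ge1 .
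\]
The right side is unbounded, a contradiction. So $\varphi$ is constant on $l$,
and Lemma \ref{lm:L}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hessian}(1)]
If $v\in L$, then $\log K$ is affine in the direction $v$. Conversely, suppose
that the Hessian at $z_0$ vanishes in this direction. After subtracting a linear
function from $\varphi$, we may assume that the first two derivatives of
$K(z_0+tv)$ vanish at $t=0$. Consider
\[
\mathcal K(\sigma,\tau)=K(z_0+\sigma v,z_0+\tau v),\qquad
\xi_P(f)=P(\partial_\sigma)f(\sigma v)\big|_{\sigma=0},
\]
and the convex family $\Omega_t=\Omega-z_0-tv$,
$\Phi(t,\zeta)=\varphi(z_0+tv+\zeta)$. By the reproducing property,
$\kappa(t,\xi_P)=\langle P,P\rangle_t$. Since $\xi_{P+sQ}=\xi_P+s\xi_Q$,
Proposition \ref{pr:var} gives \eqref{eq:subh} with $u(t)=t$. By Lemma
\ref{lm:propagate}, $K$ is constant on a segment of direction $v$. By Lemma
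\ref{lm:growth}(2), $v\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hessian}(2)]
Let $N=2n+m$ and $R=K^{-1/N}$. In case (a), $R$ is constant along $v$. In case
(b), it is homogeneous of degree one about $o$. In both cases the Hessian
vanishes in the direction $v$.

Conversely, suppose that $R(z_0+tv)=R(z_0)(1+\beta t)+O(t^3)$. If $\beta=0$, the
first two derivatives of $K(z_0+tv)$ vanish at $t=0$, and the preceding proof
gives (a).

If $\beta\ne0$, rescale $v$ so that $\beta=1$, and take $o=z_0-v$ as the origin.
Then $R(\lambda z_0)/\lambda=R(z_0)+O((\lambda-1)^3)$. Put
\begin{align*}
\mathcal K(\sigma,\tau)&=e^{N(\sigma+\bar\tau)/2}K(e^\sigma z_0,e^\tau z_0),\\
\xi_P(f)&=P(\partial_\sigma)\big[e^{N\sigma/2}f\big((e^\sigma-1)z_0\big)\big]
\big|_{\sigma=0}.
\end{align*}
The first two derivatives of $\mathcal K(u,u)=(e^{-u}R(e^uz_0))^{-N}$ vanish at
$u=0$. Consider the family \eqref{eq:cone} with $\lambda_t=1-t$ and $w_t=z_0$.
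The Bergman kernel of $\lambda\Omega$ with density $\rho_\lambda^m$ is
$\lambda^{-N}K(z/\lambda,w/\lambda)$. Hence
\[
\kappa(t,\xi_P)=\langle P,P\rangle_{u(t)},\qquad u(t)=-\log(1-t).
\]
By Proposition \ref{pr:var} and Lemma \ref{lm:propagate},
$\lambda^NK(\lambda z_0)$ is constant near $\lambda=1$. By real-analyticity, it
is constant on the interval $\{\lambda>0:\lambda z_0\in\Omega\}$. By Lemma
\ref{lm:growth}(1), this interval is $(0,\infty)$. In particular,
$0\in\overline\Omega$.

It follows that $\theta z\in\Omega$ and $\rho(\theta z)\ge\theta\rho(z)$ for
$z\in\Omega$ and $0<\theta\le1$. So the densities
$W_\lambda=\rho_\lambda^m\mathbf 1_{\lambda\Omega}$ increase with $\lambda$. Yet
they all have the same kernel at $z_0$, namely
$\lambda^{-N}K(z_0/\lambda)=K(z_0)$.

Let $\lambda<\lambda'$, and let $f$ be the minimizer for $W_{\lambda'}$ with
$f(z_0)=1$. Then
\[
\frac1{K(z_0)}\le\int|f|^2W_\lambda\le\int|f|^2W_{\lambda'}=\frac1{K(z_0)} .
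\]
Since $f\ne0$ almost everywhere on $\lambda'\Omega$, we get
$W_\lambda=W_{\lambda'}$ almost everywhere. The sets $\lambda\Omega$ are open
and convex and $\rho$ is continuous. Hence $\lambda\Omega=\Omega$ and
$\rho_\lambda^m=\rho^m$ for all $\lambda>0$, which is (b).
\end{proof}

\end{document}
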